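# Uniform Mean-Field Theory and the Edge of Chaos for Continuous Random Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study continuous random networks on the $p$-adic integers with hierarchical Gaussian couplings. We prove that the mean-field and double-copy equations describe the solutions for a single realization of the couplings. The error is explicit and does not grow with time, and the estimate holds simultaneously for all initial conditions. When the incoming weights of each neuron form a white noise, the linearized double-copy equation gives the essential Lyapunov exponent of every trajectory exactly. For stationary correlations this is the Schrödinger formula previously obtained by formal arguments. For the activation $\tanh$ and a small self-averaging parameter we locate the transition to chaos. Below it the network is a contraction. Above it, without noise or with weak noise, every trajectory has infinitely many positive Lyapunov exponents.

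**Contents.** 1 Introduction · 2 Related work · 3 Some network prototypes · 4 The road map · 5 Mean-field theory and the double-copy system · 6 The edge of chaos · 7 Phase transitions in two toy models · Appendices A–D

## 1 Introduction

A continuous random network is an evolution equation

$$
dh(x,t)=\Big(-\gamma h(x,t)+\int_\Omega J(x,y)\,\phi(h(y,t))\,dy\Big)dt+d\eta(x,t). \tag{1}
$$

Here $\Omega$ is a continuum of neurons, $J$ is a centered Gaussian kernel, $\phi$ is an activation function, $\gamma>0$, and $\eta$ collects the input and the noise.

Zúñiga-Galindo [23] attached to (1) a generating functional with cutoff. Averaging over $J$, he obtained equations for the covariances of one and of two copies of the network. From these he formally derived a Schrödinger problem for the largest Lyapunov exponent and a criticality condition. That work does not show that the covariance equations describe solutions of (1), and it lists the rigorous determination of the exponent as open.

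We address both questions for $\Omega=\mathbb Z_p$, working directly with (1).

1. The mean-field and double-copy equations hold up to an error controlled by an explicit parameter $\delta$ of the covariance of $J$. One realization of $J$ serves for all times and all initial conditions, including those that depend on $J$ (Theorem 1).
2. Suppose that each $J(x,\cdot)$ is a white noise of intensity $g^2$. Then the exponent given by the linearized double-copy equation equals the essential Lyapunov exponent, along every trajectory. The largest exponent is at least this number, and it satisfies an upper bound corresponding to the criticality condition of [23] (Theorem 2).
3. For these couplings and $\phi=\tanh$, the transition occurs at $g=\gamma$ as the self-averaging error tends to zero. Above the threshold every weakly forced trajectory is exponentially unstable in infinitely many directions (Theorem 3).

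The long-time limits are taken in a fixed network, with no prior limit in the number of neurons.

The mechanism is a separation of scales. If neurons differ from each other on a finer scale than the one on which they read their inputs, then $J$ is a sum of tall Gaussian matrices. Such an operator sends every function to one whose values are nearly normally distributed.

Theorem 1 includes covariances of trace class, the setting of [23]. Theorems 2 and 3 concern covariances of infinite trace. This is necessary for a sharp transition, as Section 7.2 explains.

## 2 Related work

### 2.1 Mean-field limits

Dynamic mean-field theory for random networks goes back to Sompolinsky, Crisanti and Sommers [19]. Rigorous limits as the number of neurons tends to infinity are known for independent couplings [2], spatially extended networks [4] and correlated couplings [9]. Arnese and Hu [1] give convergence rates. These results concern bounded time intervals and initial data independent of the couplings. Hierarchical networks with finitely many levels are analyzed with mean-field methods in [12].

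### 2.2 Lyapunov exponents and criticality

The Schrödinger problem appears in [19] and, with noise, in [18]. Clark [6] and Wang and Dai [22] compute full Lyapunov spectra of large finite networks by cavity and mean-field methods. For $p$-adic networks, [24] proves contraction criteria and a transition to multistability for deterministic kernels. We know of no earlier proof of a transition to chaos for (1).

### 2.3 Sources of the techniques

That all projections of a tall Gaussian matrix look Gaussian is due to Diaconis and Freedman [8]; see [3] for sharp estimates. Lemma 5 is a version with infinitely many levels. Isometries into a Gaussian Hilbert space have been used to represent infinitely wide networks, for example in [5].

Equation (6) below is the Goursat problem for the signature kernel [17], which also arises as a large-width limit of random linear equations [14]. Reading an essential growth rate from rapidly oscillating perturbations follows Vishik's work on ideal fluids [21]. Passing from invariant measures to all trajectories is the semi-uniform ergodic argument of [20].

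## 3 Some network prototypes

### 3.1 Hierarchical Gaussian couplings

Let $dx$ be the Haar probability measure on $\mathbb Z_p$ and let $H=L^2(\mathbb Z_p)$ be the real Hilbert space. Let $G_k=\mathbb Z_p/p^k\mathbb Z_p$ be the set of balls of radius $p^{-k}$, and $P_k$ the operator that averages over them. Put $\tau_zf=f(\cdot+z)$.

Fix $m\ge0$ and real continuous positive definite functions $r_k$ on $\mathbb Z_p$, for $k\geq m$. Convolution with $r_k$ is a positive operator $R_k$ of trace $r_k(0)$. We consider couplings with

$$
\mathbb E\,J(x,y)J(x',y')=\sum_{k\ge m}\mathbf 1\{|x-x'|_p\le p^{-k}\}\,r_k(y-y'). \tag{2}
$$

Thus two neurons share the $k$-th component of their incoming weights when they lie in the same ball of $G_k$. Set

$$
W_z=\sum_{k\geq m,\ |z|_p\le p^{-k}}R_k,\qquad W=W_0,\qquad a_k=p^{-k/2}r_k(0)^{1/2},\qquad \delta=\sum_{k\ge m}a_k .
$$

We assume:

- **(H1)** The series for $W$ converges strongly, and $W$ is convolution with a finite signed measure.
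- **(H2)** $\delta<\infty$.

Each $W_z$ is then convolution with a finite signed measure $w_z$, of total variation $\|w_z\|$. We put $g=\|W\|^{1/2}$ and

$$
\varepsilon_n=\delta+\delta^2+p^{-(m-n)/2},\qquad 0\le n\le m .
$$

The covariance (2) is of trace class when $\sum r_k(0)<\infty$. In that case both hypotheses hold, and $\delta\le 2p^{-m/2}(\sum r_k(0))^{1/2}$.

To construct $J$, take independent centered Gaussian vectors $\zeta_k(\omega)\in H$, for $\omega\in G_k$, with covariance $R_k$. Put $Y_kf(x)=\langle\zeta_k(x),f\rangle$, where $x$ is read modulo $p^k$, and $J=\sum_kY_k$. By Lemma 4, $J$ is almost surely a bounded operator.

### 3.2 White couplings

We call the couplings *white* if $W=g^2\,\mathrm{Id}$. The incoming weights of each neuron are then a white noise, the continuous analog of a row of independent $N(0,g^2/N)$ entries. Section 7.1 gives an explicit example.

### 3.3 Trajectories

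Throughout, $\phi$ is bounded and $\phi'$ is bounded and Lipschitz. For $h_0\in H$ and a continuous path $\eta$ in $H$, Picard iteration gives a unique global solution of (1). It has the form

$$
h_t=I_t+Jf_t,\qquad I_t=e^{-\gamma t}h_0+\int_0^te^{-\gamma(t-u)}d\eta_u,\qquad f_t=\int_0^te^{-\gamma(t-u)}\phi(h_u)\,du. \tag{3}
$$

Note that $\|f_t\|\le R:=\|\phi\|_\infty/\gamma$. A *trajectory* is any such solution. Both $h_0$ and $\eta$ may depend on $J$. Constants $C$ depend only on $g,\gamma,\phi$ unless stated otherwise.

## 4 The road map

Section 5 states the mean-field theorem, Section 6 the results on Lyapunov exponents, and Section 7 the examples. The proofs are in the appendices. Appendix A constructs $J$. Appendix B proves the uniform Gaussian law and Theorem 1. Appendix C computes the linearized flow modulo compact operators and proves Theorem 2. Appendix D proves Theorem 3.

## 5 Mean-field theory and the double-copy system

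Let $h^1,h^2$ be two trajectories with the same $J$, possibly equal. Define

$$
Q^{\alpha\beta}(z;t,s)=\langle f^\alpha_t,W_zf^\beta_s\rangle,\qquad \alpha,\beta\in\{1,2\}.
$$

For $F:\mathbb R^2\to\mathbb R$, the mean-field prediction for the spatial average of $F$ is

$$
\mathcal G_z[F](t,s)=\int\mathbb E\,F\big(I^1_t(x)+X,\ I^2_s(x+z)+X'\big)\,dx .
$$

Here $(X,X')$ is centered Gaussian with variances $Q^{11}(0;t,t)$, $Q^{22}(0;s,s)$ and covariance $Q^{12}(z;t,s)$. For fixed $n\le m$, put

$$
S=(1+\|I^1_t\|+\|I^2_s\|)^2,\qquad e=\|(1-P_n)I^1_t\|+\|(1-P_n)I^2_s\| .
$$

**Theorem 1.** *Fix $z\in\mathbb Z_p$, $0\le n\le m$ and a $1$-Lipschitz function $F$. There are random variables $\Delta,\Delta'$, determined by $J$, with $\mathbb E\Delta\le C\varepsilon_n$ and $\mathbb E\Delta'\le C\|w_z\|\varepsilon_n$, such that almost surely the following hold for all pairs of trajectories and all $t,s\ge0$.*

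*(i) The activity obeys the Gaussian law:*
$$\Big|\int F\big(h^1_t(x),h^2_s(x+z)\big)dx-\mathcal G_z[F](t,s)\Big|\le\Delta S+2e.$$

*(ii) $Q^{12}$ is the covariance of the recurrent parts:*
$$\big|\langle h^1_t-I^1_t,\tau_z(h^2_s-I^2_s)\rangle-Q^{12}(z;t,s)\big|\le\Delta.$$

*(iii) The mean-field equation holds:*
$$
\Big|(\partial_t+\gamma)(\partial_s+\gamma)Q^{12}(z;t,s)-\int\mathcal G_u[\phi\otimes\phi](t,s)\,w_z(du)\Big|\le\Delta'S+C\|w_z\|\,e. \tag{4}
$$

Taking $h^1=h^2$ gives the single-copy equation. The equations for $Q^{11},Q^{22},Q^{12}$ form the closed double-copy system. If $\eta$ takes values in $P_nH$, then $e$ decays exponentially, whatever the initial data.

**Remark.** Space-time white noise makes $h$ a distribution, so it must be regularized. Let $\eta$ consist of independent Brownian motions of intensity $\sigma^2$ on the balls of $G_n$, and let $h_0=0$. The integral in $\mathcal G_u$ is then an average over $p^n$ Ornstein–Uhlenbeck processes. If it is replaced by its expectation, the equation in (4), written for $Q$ plus the covariance of $I$, is the covariance equation of [23, Sections 8–9]. Its source term is $\sigma^2\mathbf 1\{|z|_p\le p^{-n}\}$ times a Dirac mass at $t=s$.

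## 6 The edge of chaos

### 6.1 Lyapunov exponents

Let $D_t$ be multiplication by $\phi'(h_t)$. The Gâteaux derivative $M_t$ of the map $h_0\mapsto h_t$ solves

$$
\dot M_t=(-\gamma+JD_t)M_t,\qquad M_0=\mathrm{Id}. \tag{5}
$$

Its singular values (approximation numbers) $s_j(M_t)$ decrease to the essential norm $\|M_t\|_{\rm ess}$, the distance from $M_t$ to the compact operators. Put

$$
\lambda_j=\limsup_{t\to\infty}\frac{\log s_j(M_t)}t,\qquad \lambda_{\rm ess}=\limsup_{t\to\infty}\frac{\log\|M_t\|_{\rm ess}}t .
$$

Then $\lambda_1\ge\lambda_2\ge\dots\ge\lambda_{\rm ess}$, and $\lambda_1$ is the largest Lyapunov exponent.

Let $c(t,s)=\langle\phi'(h_t),\phi'(h_s)\rangle$. The linearized double-copy equation is

$$
(\partial_t+\gamma)(\partial_s+\gamma)k=g^2c(t,s)\,k,\qquad k(t,0)=k(0,t)=e^{-\gamma t}. \tag{6}
$$

The exponent studied in [23, Section 10] is the growth rate of $k(t,t)^{1/2}$, with $c$ replaced by its stationary mean-field value.

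Finally, let $d_t$ be the sum of $\|(1-P_n)I_t\|$ and the Wasserstein-1 distance from the law of $I_t$ under $dx$ to the centered Gaussian laws.

**Theorem 2.** *Let the couplings be white and $0\le\phi'\le1$. Almost surely the following hold for every trajectory.*

*(i) For a fixed deterministic orthonormal sequence $(v_i)$ we have $\langle M_tv_i,M_sv_i\rangle\to k(t,s)$. Moreover*
$$
k(t,t)^{1/2}\le\|M_t\|_{\rm ess}\le C(1+t)^{3/2}k(t,t)^{1/2}.
$$
*In particular, $\lambda_{\rm ess}=\limsup\,(2t)^{-1}\log k(t,t)$.*

*(ii) Let $U\ge0$ be bounded, continuous and even, and let $E_0=\inf\operatorname{spec}(-\partial_\tau^2+\gamma^2-U)$. If $|g^2c(t,s)-U(t-s)|\le\vartheta$ for all $t,s\ge t_0$, then*
$$|(\lambda_{\rm ess}+\gamma)^2-(\gamma^2-E_0)|\le\vartheta.$$
*If this assumption holds for every $\vartheta>0$, with $t_0$ depending on $\vartheta$, then $\lambda_{\rm ess}=-\gamma+\sqrt{\gamma^2-E_0}$.*

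*(iii) Suppose also that $\phi'$ is even and nonincreasing on $[0,\infty)$. For each $\vartheta>0$ and $n\le m$ there is a random variable $\Delta$, determined by $J$, with $\mathbb E\Delta\le C_\vartheta\varepsilon_n$ and*
$$
\lambda_1\le-\gamma+\vartheta+\limsup_{t\to\infty}\frac1t\int_0^t\Big[g\|\phi'(h_u)\|+\big(\Delta(1+\|I_u\|)^2+C_\vartheta d_u\big)^{1/2}\Big]du .
$$

Parts (i) and (ii) need no smallness of $\delta$ or of the noise.

In (iii), $d_u\to0$ if there is no input. For the noise in the Remark of Section 5, the time average of $d_u$ is $O(\sigma p^{-n/2})$. Up to these errors, chaos therefore requires $g\|\phi'(h)\|\ge\gamma$ on average. This is the criticality inequality of [23], now a necessary condition for $\lambda_1>0$. At an equilibrium of the unforced network, (ii) gives $\lambda_{\rm ess}=g\|\phi'(h)\|-\gamma$, so the two bounds on $\lambda_1$ agree up to $\vartheta+\Delta^{1/2}$.

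### 6.2 The transition

We now assume that $\phi(0)=0$ and

$$
\phi'(u)=\int_{(0,\infty)}e^{-au^2/2}\,\varpi(da) \tag{7}
$$

for a probability measure $\varpi$. This covers the error function of unit slope. It also covers $\tanh$, because
$$\tanh'(u)=\prod_{j\ge0}\Big(1+\frac{u^2}{\pi^2(j+1/2)^2}\Big)^{-2}$$
and each factor is the Laplace transform, in $u^2/2$, of a Gamma law.

**Theorem 3.** *Let the couplings be white and let $\phi$ satisfy (7). Each of the following holds with probability at least $1-C\varepsilon_0$.*

*(i) If $g<\gamma$, any two trajectories with the same $\eta$ satisfy $\|h^1_t-h^2_t\|\le e^{-(\gamma-g)t/2}\|h^1_0-h^2_0\|$, and $\lambda_1\le-(\gamma-g)/2$.*

*(ii) If $g>\gamma$, every trajectory with $\limsup t^{-1}\int_0^t\|I_u\|^2du\le\iota$ satisfies*
$$
\liminf_{t\to\infty}\frac1t\log\|M_t\|_{\rm ess}\ge\iota ,
$$
*where $\iota>0$ depends only on $g,\gamma,\phi$. In particular, $\lambda_j\ge\iota$ for every $j$.*

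The condition in (ii) holds for all $h_0$ if $\eta=0$. It holds almost surely, again for all $h_0$, if $\eta$ is a Wiener process whose covariance has trace at most $2\gamma\iota$. In particular, the unforced supercritical network has no linearly stable equilibrium or periodic orbit.

## 7 Phase transitions in two toy models

### 7.1 A cascade network

Put $R_{m+2l}=g^2(P_l-P_{l-1})$ for $l\ge0$, with $P_{-1}=0$, and let all other $R_k$ vanish. Two neurons in a common ball of radius $p^{-m-2l}$ then have the same incoming weights after averaging over balls of radius $p^{-l}$.

These couplings are white, and $\delta\le4gp^{-m/2}$. Theorem 3 therefore holds with probability $1-O(p^{-m/2})$. The kernel (2) lies in $L^2(\mathbb Z_p^4)$, as required in [23], since its squared norm is at most $g^4\sum_lp^{-m-l}$.

For this example the order $p^{-m/2}$ in the uniform Gaussian law (Lemma 5) cannot be improved. Indeed $\sup_{\|f\|\le1}|\int Jf|=\|J^*1\|$ is the norm of a Gaussian vector with second moment $\sum a_k^2\ge g^2p^{-m}$.

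### 7.2 Compact couplings

If $W$ is compact, then so is $J$, by Lemma 4. Hence $e^{\gamma t}M_t-\mathrm{Id}$ is compact and $\lambda_{\rm ess}=-\gamma$. This covers all trace class covariances.

If a trace class covariance is also injective, the law of $J$ has full support among Hilbert–Schmidt operators. Take $\phi=\tanh$. The rest state is stable when $J$ is near $0$ and unstable when $J$ is near $2\gamma P_0$. Both events have positive probability at every coupling strength, so there is no deterministic threshold.

The toy model of [23, Section 12] has spectral density $\max(1,\|\xi\|_p)^{-\rho}$. It corresponds to $m=0$ and $R_k=(1-p^{-\rho})p^{k(1-\rho)}P_k$. Its covariance is of trace class exactly when $\rho>2$, but (H1) and (H2) hold for all $\rho>1$, and $W$ is compact. Thus $\lambda_{\rm ess}=-\gamma$ for all $\rho>1$, including $\rho=2$. For this model the error in Theorem 1 is not small.

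### 7.3 Discussion

The map $\sum x_kp^k\mapsto\sum x_kp^{-k-1}$ preserves measure. Theorems 2 and 3 therefore also apply to networks on $[0,1]$.

Three questions remain open.

- We determine $\lambda_{\rm ess}$ exactly but only bound $\lambda_1$, which may be larger.
- We do not prove that correlations become stationary, so Theorem 2(ii) is conditional on this. Theorem 3 does not need it.
- The instability in Theorem 3 involves arbitrarily fine scales. We make no claim about long times in finite networks, or about square matrices with independent entries.

## Appendix A. The coupling operator

Put $J_k=\sum_{j\le k}Y_j$ and $Z_k(x)=\sum_{j\le k}\zeta_j(x)$. Let
$$T_k=\sum_{j\le k}r_j(0)=\mathbb E\|Z_k(x)\|^2=\mathbb E\|J_k\|_{HS}^2 .$$
Since $p^{-k/2}T_k^{1/2}\le\sum_{j\le k}p^{-(k-j)/2}a_j$, we have

$$
\sum_kp^{-k/2}T_k^{1/2}\le4\delta. \tag{8}
$$

For a standard Gaussian matrix $\mathsf G$, Gordon's inequality [10] states that
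$$\mathbb E\|X\mathsf GX'\|\le\|X\|_{HS}\|X'\|+\|X\|\|X'\|_{HS}.$$
In orthonormal bases, $Y_k$ has the law of $p^{-k/2}\mathsf GR_k^{1/2}$, where $\mathsf G$ has $p^k$ rows. For deterministic $X$ it follows that

$$
\mathbb E\|XY_k\|\le gp^{-k/2}\|X\|_{HS}+a_k\|X\|. \tag{9}
$$

Taking $X=P_k$ gives $\mathbb E\|Y_k\|\le g+a_k$.

**Lemma 4.** *Almost surely $J_k$ converges strongly to a bounded operator $J$. Let $B$ be a deterministic bounded operator and $\beta_k=p^{-k}\operatorname{tr}(P_kBP_k)$. Then $J^*BJ-\sum_k\beta_kR_k$ is almost surely compact, and its expected norm is at most $C\|B\|\delta(g+\delta)$, with $C$ absolute.*

For $B=\tau_z$ the sum $\sum\beta_kR_k$ equals $W_z$. For multiplication by $D\in L^\infty$ it equals $(\int D)W$.

*Proof.* Assume $\|B\|\le1$. We have $\mathbb E\,Y_k^*BY_k=\beta_kR_k$. The $k$-th increment of $J_k^*BJ_k-\sum_{j\le k}\beta_jR_j$ is the compact operator

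$$
J_{k-1}^*BY_k+Y_k^*BJ_{k-1}+(Y_k^*BY_k-\beta_kR_k).
$$

Fix a final level $N$ and let $\mu=\max_{k\le N}\mathbb E\|J_k\|$. By (9) and independence, each of the first two terms has expected norm at most $gp^{-k/2}T_k^{1/2}+\mu a_k$.

For the third term, let $Y'$ be an independent copy of $Y=Y_k$ and put $Y_\pm=(Y\pm Y')/\sqrt2$. These are independent copies of $Y$, and
$$Y^*BY-Y'^*BY'=Y_+^*BY_-+Y_-^*BY_+ .$$
Jensen's inequality and (9) bound the expected norm of the third term by $2(2ga_k+a_k^2)$.

By (8), the expected norms of the increments up to level $N$ sum to at most $\delta(12g+2\mu+2\delta)$. With $B=\mathrm{Id}$ this gives $\mu^2\le g^2+\delta(12g+2\mu+2\delta)$. Hence $\mu\le C(g+\delta)$, uniformly in $N$. The increments are therefore almost surely summable in norm, and $\sup_k\|J_k\|<\infty$.

For fixed $f$, the sequence $J_kf$ is an $L^2$-bounded martingale in $H$, so it converges almost surely. Using a countable dense set of $f$, we get strong convergence of $J_k$. Then $J_k^*BJ_k\to J^*BJ$ weakly, and the lemma follows. ∎

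## Appendix B. The uniform Gaussian law

We use Maurer's contraction inequality [13]. If $F:\mathbb R^2\to\mathbb R$ is $1$-Lipschitz and the $\epsilon$'s are independent random signs, then

$$
\mathbb E\sup_\theta\sum_\omega\epsilon_\omega F(x_\omega(\theta),x'_\omega(\theta))\le\sqrt2\,\mathbb E\sup_\theta\sum_\omega\big(\epsilon_\omega x_\omega(\theta)+\epsilon'_\omega x'_\omega(\theta)\big). \tag{10}
$$

All suprema below can be restricted to countable dense sets.

**Lemma 5.** *Let $F$ be $1$-Lipschitz, $z\in\mathbb Z_p$ and $n\le m$. For $f,f'\in H$, let $(X,X')$ be centered Gaussian with variances $\langle f,Wf\rangle$, $\langle f',Wf'\rangle$ and covariance $\langle f,W_zf'\rangle$. Let $\Gamma(R,\rho)$ be the supremum of*
$$
\Big|\int F\big(b+Jf,\ b'+\tau_zJf'\big)dx-\int\mathbb E\,F(b+X,b'+X')\,dx\Big|
$$
*over $\|f\|,\|f'\|\le R$ and $b,b'\in P_nH$ with $\|b\|,\|b'\|\le\rho$. Then, with $C$ absolute,*
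$$
\mathbb E\,\Gamma(R,\rho)\le C\big(\delta R+p^{-(m-n)/2}(\rho+gR)\big).
$$

*Proof.* We may assume $F(0,0)=0$. Write $\theta=(f,f',b,b')$. Let $(X_k,X_k')$ be defined like $(X,X')$, using only the levels $j>k$, and independent of $J$. Put

$$
\Phi_k(\theta)=\int\mathbb E_{X_k,X_k'}\,F\big(b+J_kf+X_k,\ b'+\tau_zJ_kf'+X_k'\big)\,dx .
$$

Then $\Phi_{m-1}$ is the Gaussian expression in the lemma, and $\Phi_k$ converges to the other expression as $k\to\infty$. Let $\mathbb E_{k-1}$ denote conditioning on the levels below $k$. Since $\mathbb E_{k-1}\Phi_k=\Phi_{k-1}$,
$$\Gamma\le\sum_{k\ge m}\sup_\theta|\Phi_k-\mathbb E_{k-1}\Phi_k| .$$

Write $(X_k,X_k')=\Sigma^{1/2}\xi$, where $\xi$ is standard Gaussian in $\mathbb R^2$ and $\Sigma$ depends on $f,f'$. Both coordinates are at most $gR|\xi|$ in absolute value. For fixed $\xi$ they can be absorbed into $b,b'$, replacing $\rho$ by $\rho'=\rho+gR|\xi|$. It remains to estimate

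$$
\mathbb E\sup_\theta\Big|p^{-k}\sum_{\omega\in G_k}(F_\omega-\mathbb E_{k-1}F_\omega)\Big|, \tag{11}
$$

where
$$F_\omega=F\big(b(\omega)+\langle Z_k(\omega),f\rangle,\ b'(\omega)+\langle Z_k(\omega+z),f'\rangle\big).$$

The permutation $\omega\mapsto\omega+z$ splits $G_k$ into cycles. We can therefore divide $G_k$ into three classes in each of which the sets $\{\omega,\omega+z\}$ are disjoint. Within a class, the processes $F_\omega$ are independent given the lower levels.

Symmetrize within each class. The index set contains $\theta=0$, where all $F_\omega$ vanish, so removing the absolute value costs a factor $2$. Now apply (10). For sums over a class, the Cauchy–Schwarz inequality gives

$$
\mathbb E\sup_{f}\sum_\omega\epsilon_\omega\langle Z_k(\omega),f\rangle\le Rp^{k/2}T_k^{1/2},\qquad
\mathbb E\sup_{b}\sum_\omega\epsilon_\omega b(\omega)\le\rho'p^{n/2}p^{k/2}.
$$

The same bounds hold for the second coordinate. Thus (11) is at most $Cp^{-k/2}(RT_k^{1/2}+\rho'p^{n/2})$. Average over $\xi$, sum over $k\ge m$ and use (8). ∎

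The random variable $\Delta=4\sum_{j\ge0}4^{-j}\Gamma(R,2^j)$ satisfies

$$
\Gamma(R,\rho)\le\Delta(1+\rho)^2\quad\text{for all }\rho\geq 0,\qquad\mathbb E\Delta\le C\varepsilon_n. \tag{12}
$$

**Proof of Theorem 1.** For (i), use (3) and apply (12) with $f=f^1_t$, $f'=f^2_s$, $b=P_nI^1_t$ and $b'=\tau_zP_nI^2_s$. Replacing $I$ by $P_nI$ changes each of the two expressions by at most $e$.

Part (ii) is Lemma 4 with $B=\tau_z$, after adding $R^2\|J^*\tau_zJ-W_z\|$ to $\Delta$.

For (iii), the identity $(\partial_t+\gamma)f_t=\phi(h_t)$ gives

$$
(\partial_t+\gamma)(\partial_s+\gamma)Q^{12}(z;t,s)=\int w_z(du)\int\phi(h^1_t(x))\,\phi(h^2_s(x+u))\,dx .
$$

Apply (i) to the Lipschitz function $\phi\otimes\phi$ at each $u$, and let $\Delta(u)$ be the resulting variable. Take $\Delta'=\int\Delta(u)\,|w_z|(du)$. ∎

## Appendix C. The linearized flow

### C.1 Chain sums

For a bounded function $V\ge0$ on $\mathbb R^2$, define

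$$
K^V(a,b;t,s)=\sum_{j\ge0}\ \int_{a<t_1<\dots<t_j<t}\ \int_{b<s_1<\dots<s_j<s}\ \prod_{l=1}^jV(t_l,s_l),
$$

and put $K^V_{a,b}=K^V(a,a;b,b)$. We call the sequence $((t_l,s_l))_l$ a chain.

The function $K^V(a,b;\cdot,\cdot)$ solves $K=1+\int_a^t\int_b^sVK$. By iteration, locally bounded subsolutions of this equation lie below it and supersolutions lie above it. Concatenating chains gives

$$
K^V_{a,c}\ge K^V_{a,b}K^V_{b,c}\ge1,\qquad a\le b\le c. \tag{13}
$$

The solution of (6) is $k(t,s)=e^{-\gamma(t+s)}K^{g^2c}(0,0;t,s)$.

### C.2 An identity modulo compact operators

**Lemma 6.** *For white couplings, almost surely $J^*DJ-g^2(\int D)\,\mathrm{Id}$ is compact for every $D\in L^\infty(\mathbb Z_p)$.*

*Proof.* Lemma 4 gives this for the countably many indicators of balls, hence for all locally constant $D$.

Apply Lemma 5 to $J-J_k$, with $F(u,u')=\min(u^2,L^2)$ for $L\in\mathbb N$, $R=1$ and $n=\rho=0$. The error tends to zero in mean as $k\to\infty$, hence almost surely along a subsequence.

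Let $(u_i)$ be any weakly null sequence of unit vectors. Since $J_k$ and $\sum_{j\le k}R_j$ are compact, letting first $i$ and then $k$ tend to infinity gives
$$\int\min((Ju_i)^2,L^2)\to\mathbb E\min(X^2,L^2),\qquad X\sim N(0,g^2).$$
Also $\|Ju_i\|^2\to g^2$. Subtracting, $\int((Ju_i)^2-L^2)_+\to\mathbb E(X^2-L^2)_+$. Therefore

$$
\limsup_i\Big|\int(D-P_nD)(Ju_i)^2\Big|\le L^2\|D-P_nD\|_1+2\|D\|_\infty\mathbb E(X^2-L^2)_+ .
$$

Let $n\to\infty$ and then $L\to\infty$. We obtain $\langle u_i,J^*DJu_i\rangle\to g^2\int D$. A self-adjoint operator whose quadratic form tends to zero along all weakly null sequences is compact. ∎

### C.3 Proof of Theorem 2(i)

Expand $e^{\gamma t}M_t=\sum_jN_j(t)$, where
$$N_j(t)=\int_{0<t_1<\dots<t_j<t}JD_{t_j}\cdots JD_{t_1}.$$
The integrals are strong, and $\|N_j(t)\|\le(\|J\|t)^j/j!$. This bound justifies the uses of dominated convergence below.

Let $(u_i)$ be weakly null. Applying Lemma 6 repeatedly gives, for $j\ge1$,

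$$
\langle JD_{t_j}\cdots JD_{t_1}u_i,\ JD_{s_j}\cdots JD_{s_1}u_i\rangle
=g^2\langle D_{t_1}u_i,D_{s_1}u_i\rangle\prod_{l=2}^jg^2c(t_l,s_l)+o(1). \tag{14}
$$

*The limit and the lower bound.* Let $\chi$ have mean zero and mean square one on $\{0,\dots,p-1\}$. Put $v_i(x)=\chi(x_{n_i})$, where $x_n$ is the $n$-th digit of $x$. Choose $n_i$ increasing so fast that $\sum_i\sum_{k>n_i}a_k^2<\infty$. The $v_i$ are orthonormal and uniformly bounded, and $\int Dv_i^2\to\int D$ for every $D\in L^\infty$.

We have $\mathbb E\|Y_k^*u\|^2=a_k^2\|P_ku\|^2$. If $D$ is the indicator of a ball and $i$ is large, then $P_k(Dv_i)=0$ for $k\le n_i$. Hence $\mathbb E\|J^*Dv_i\|^2\le\sum_{k>n_i}a_k^2$. By summability and approximation, almost surely

$$
J^*Dv_i\to0\quad\text{for every }D\in L^\infty. \tag{15}
$$

For $u_i=v_i$, the limit in (14) is $\prod_{l=1}^jg^2c(t_l,s_l)$. For two products of different lengths, the same reduction ends with a multiple of $\langle Dv_i,Jy_i\rangle$, with $(y_i)$ bounded. This tends to zero by (15). Summing, $\langle M_tv_i,M_sv_i\rangle\to k(t,s)$. As $(v_i)$ is weakly null, $\|M_t\|_{\rm ess}^2\ge k(t,t)$.

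*The upper bound.* The essential norm of an operator $T$ is the supremum of $\limsup\|Tu_i\|$ over weakly null unit sequences. Let $K_j$ be the $j$-th term of $K=K^{g^2c}_{0,t}$. By (14) and $0\le\phi'\le1$,
$$\|N_j(t)\|_{\rm ess}^2\le g^2t^2K_{j-1}.$$
For $j>2egt$ we have $K_j^{1/2}\le(gt)^j/j!\le2^{-j}$. By the Cauchy–Schwarz inequality, $\sum_jK_j^{1/2}\le(2egt+1)^{1/2}K^{1/2}+1$. Since $K\ge1$, the upper bound follows. ∎

### C.4 Proof of Theorem 2(ii)

Put $\kappa_0^2=\sup\operatorname{spec}(\partial_\tau^2+U)=\gamma^2-E_0$. We first show that for $V(t,s)=U(t-s)$,

$$
(2T)^{-1}\log K^V_{0,T}\to\kappa_0. \tag{16}
$$

For $\kappa>0$, let $\psi''=(\kappa^2-U)\psi$ with $\psi(0)=1$ and $\psi'(0)=0$. The function $u(t,s)=e^{\kappa(t+s)}\psi(t-s)$ solves $\partial_t\partial_su=Vu$. By Sturm oscillation theory, $\psi>0$ if $\kappa>\kappa_0$, while $\psi$ has a zero if $\kappa<\kappa_0$.

Suppose $\kappa>\kappa_0$. Then $w=\psi'/\psi$ satisfies $w'\le\kappa^2-w^2$. Hence $w\ge-\kappa$, since otherwise $w$ would blow up. So $u\ge1$ on both axes, and $u\ge1+\iint Vu$. This gives $K^V_{0,T}\le e^{2\kappa T}$.

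Suppose $\kappa<\kappa_0$. Replace $\psi$ by zero beyond its first zeros $\pm r$. This adds positive Dirac masses to $\psi''$, so $\partial_t\partial_su\le Vu$. Now $u$ is bounded on the axes, so $u\le C'+\iint Vu$ for some $C'$. This gives $K^V_{0,T}\ge e^{2\kappa T}/C'$. Together with $K^V\ge1$, we have (16).

Next take $V=g^2c$. The points of a chain outside $[t_0,T]^2$ form an initial segment lying in one of two strips of width $t_0$. Therefore

$$
K^V_{t_0,T}\le K^V_{0,T}\le2e^{2g\sqrt{t_0T}}K^V_{t_0,T}.
$$

On $[t_0,\infty)^2$, $V$ lies between $(U-\vartheta)_+$ and $U+\vartheta$. Each of these changes $\kappa_0^2$ by at most $\vartheta$. Now apply (16) and part (i). ∎

### C.5 Proof of Theorem 2(iii)

Choose $L$ with $\mathbb E(X'^2-L^2)_+\le\vartheta^2$ for $X'\sim N(0,g^2)$. Consider the Lipschitz functions
$$F_1=\phi'(u)^2\min(u'^2,L^2),\qquad F_2=\min(u'^2,L^2),\qquad F_3=\phi'(u)^2 .$$

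Let $\|y\|=1$. Apply (12) with radius $\max(R,1)$, $z=0$, $f=f_t$, $f'=y$, $b=P_nI_t$ and $b'=0$. Then replace the law of $b$ by a nearest centered Gaussian law. We obtain a centered Gaussian pair $(Z,X')$ with $\mathbb EX'^2=g^2$ such that
$$\Big|\int F_l(h_t,Jy)-\mathbb EF_l(Z,X')\Big|\le\mathcal E_t:=\Delta(1+\|I_t\|)^2+C_\vartheta d_t,\qquad l=1,2,3.$$
Enlarge $\Delta$ so that also $\|J^*J-g^2\|\le\Delta$. Since $\phi'\le1$,

$$
\|D_tJy\|^2\le\int F_1(h_t,Jy)+\|Jy\|^2-\int F_2(h_t,Jy)\le\mathbb E\,\phi'(Z)^2X'^2+\vartheta^2+3\mathcal E_t .
$$

The function $\phi'(Z)^2$ is nonincreasing in $|Z|$, while $\mathbb E[X'^2\mid Z]$ is nondecreasing in $|Z|$. By Chebyshev's association inequality,
$$\mathbb E\,\phi'(Z)^2X'^2\le g^2\,\mathbb E\,\phi'(Z)^2\le g^2\|\phi'(h_t)\|^2+g^2\mathcal E_t .$$
After adjusting constants, $\|D_tJ\|\le g\|\phi'(h_t)\|+\vartheta+\mathcal E_t^{1/2}$.

Finally, $M_t=e^{-\gamma t}\mathrm{Id}+JA_t$, where $\dot A_t=(-\gamma+D_tJ)A_t+e^{-\gamma t}D_t$ and $A_0=0$. Gronwall's inequality gives
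$$\|A_t\|\le t\exp\Big(-\gamma t+\int_0^t\|D_uJ\|\,du\Big),$$
and the claim follows. ∎

## Appendix D. The transition to chaos

### D.1 Invariant measures of the mean-field equation

For a positive semidefinite kernel $Q$ on $\mathbb R^2$, let $(X_t)$ be the centered Gaussian process with covariance $Q$. Put
$$\Phi_Q(t,s)=\mathbb E\,\phi(X_t)\phi(X_s),\qquad V_Q(t,s)=g^2\,\mathbb E\,\phi'(X_t)\phi'(X_s).$$

Let $\mathcal X$ be the set of such kernels that are bounded by $g^2R^2$ and are $2\gamma g^2R^2$-Lipschitz in each variable. It is compact under local uniform convergence. The shifts $Q\mapsto Q(\cdot+r,\cdot+r)$ act continuously on it. We call $Q\in\mathcal X$ a *solution* if

$$
Q(t,s)=g^2\int_{-\infty}^t\int_{-\infty}^se^{-\gamma(t-t')-\gamma(s-s')}\,\Phi_Q(t',s')\,ds'\,dt' \tag{17}
$$

for all $t,s$.

Put $\ell_T(Q)=\log K^{V_Q}_{0,T}-2\gamma T$. By (13) this is superadditive, and $\ell_T/T$ is bounded. Under an ergodic shift-invariant probability measure, Kingman's theorem [11] gives
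$$\frac{\ell_T}{2T}\to\Lambda:=\sup_{T}\frac{\mathbb E\,\ell_T}{2T}\quad\text{almost surely.}$$

**Lemma 7.** *Let $g>\gamma$ and let $\phi$ satisfy (7). Then $\Lambda>0$ for every ergodic shift-invariant probability measure on $\mathcal X$ carried by solutions.*

*Proof.* If $Q(0,0)=0$ almost surely, then $Q\equiv0$ and $V_Q\equiv g^2$, so $\Lambda=g-\gamma>0$. From now on assume that $Q(0,0)>0$ with positive probability.

*Step 1: three potentials.* Write $V=V_Q$. By (7),

$$
V(t,s)=g^2\iint\big[(1+aQ(t,t))(1+a'Q(s,s))-aa'Q(t,s)^2\big]^{-1/2}\varpi(da)\,\varpi(da').
$$

This is a power series in $Q(t,s)^2$ with positive coefficients. Its constant term is $V_1(t,s)=b(t)b(s)$, where
$$b(t)=g\int(1+aQ(t,t))^{-1/2}\varpi(da)\in[b_0,g]$$
for a constant $b_0\in(0,g)$.

By Price's theorem [15], the derivative of $g^2\Phi_Q$ with respect to the covariance $Q(t,s)$ is $V$. Since $\phi$ is odd, $\Phi_Q$ vanishes at covariance zero. Hence $g^2\Phi_Q=V_0Q$, where $V_0$ is obtained from $V$ by dividing the $j$-th coefficient by $2j+1$. In particular, $0\le V_0\le V_1+(V-V_1)/3$.

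We have $1\le V/V_1\le y_0:=g^2/b_0^2$. Define $\theta\in(0,1)$ by $y_0^\theta=1+(y_0-1)/3$. By concavity, $1+(y-1)/3\le y^\theta$ on $[1,y_0]$. Thus

$$
V_0\le V^\theta V_1^{1-\theta}. \tag{18}
$$

*Step 2: $\Lambda>\Lambda_1:=\mathbb E\,b(0)-\gamma$.* Put $A(t)=\int_0^tb$. Then
$$K^{V_1}(t',s';t,s)=\mathcal B\Big(2\sqrt{(A(t)-A(t'))(A(s)-A(s'))}\Big),$$
where $\mathcal B$ is the modified Bessel function of order zero. It satisfies $\mathcal B(y)\asymp e^y(1+y)^{-1/2}$ for $y\geq0$.

Give chains in $[0,T]^2$ the probability proportional to $\prod V_1$. The expected density of chain points at $(t,s)$ is

$$
V_1(t,s)\,\frac{K^{V_1}(0,0;t,s)\,K^{V_1}(t,s;T,T)}{K^{V_1}_{0,T}} .
$$

For $|t-s|\le1$ we have $2\sqrt{A(t)A(s)}\ge A(t)+A(s)-g$, and similarly for the second factor. The density is therefore at least $c_1T^{-1/2}$ for $|t-s|\le1$ and $T\ge1$, with $c_1>0$.

The ratio $K^V_{0,T}/K^{V_1}_{0,T}$ is the expectation of $\prod(V/V_1)$ over this random chain. Jensen's inequality gives

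$$
\log K^V_{0,T}\ge2A(T)-C\log(2+T)+\frac{c_1}{\sqrt T}\int_0^{T-1}\!\!\int_t^{t+1}\log\frac{V(t,s)}{V_1(t,s)}\,ds\,dt .
$$

By stationarity the inner integral has a constant expectation. This expectation is positive, because $V>V_1$ wherever $Q\ne0$. For large $T$ the last term dominates the logarithm in expectation, so $\mathbb E\,\ell_T>2\Lambda_1T$. Hence $\Lambda>\Lambda_1$.

*Step 3: $\Lambda_\theta:=\theta\Lambda+(1-\theta)\Lambda_1\ge0$.* By (17), the function $\widetilde Q=e^{\gamma(t+s)}Q$ satisfies

$$
\widetilde Q(t,s)=\widetilde Q(t,0)+\widetilde Q(0,s)-\widetilde Q(0,0)+\int_0^t\!\!\int_0^sV_0\widetilde Q .
$$

Write the boundary terms as integrals of their derivatives. By linearity and symmetry,

$$
\widetilde Q(T,T)=Q(0,0)K^{V_0}_{0,T}+2\int_0^T\partial_u\widetilde Q(u,0)\,K^{V_0}(u,0;T,T)\,du .
$$

Since $|\partial_u\widetilde Q(u,0)|\le Ce^{\gamma u}$, it follows that

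$$
Q(T,T)\le C(1+T)\sup_{0\le u\le T}e^{-\gamma(2T-u)}K^{V_0}(u,0;T,T). \tag{19}
$$

By (18) and Hölder's inequality, $K^{V_0}\le(K^V)^\theta(K^{V_1})^{1-\theta}$.

The kernel $V$ is positive semidefinite. So each term of $K^V(u,0;T,T)$ is the inner product, for the kernel $V^{\otimes j}$, of the indicators of two simplices. The Cauchy–Schwarz inequality and (13) give

$$
K^V(u,0;T,T)^2\le K^V_{u,T}K^V_{0,T}\le(K^V_{0,T})^2/K^V_{0,u}.
$$

Consequently, almost surely and uniformly in $u\in[0,T]$,

$$
e^{-\gamma(2T-u)}K^V(u,0;T,T)\le e^{\ell_T-\ell_u/2}=e^{\Lambda(2T-u)+o(T)} .
$$

The same holds for $V_1$ with $\Lambda_1$ in place of $\Lambda$, by Birkhoff's theorem. If $\Lambda_\theta<0$, then (19) gives $Q(T,T)\to0$ almost surely. This contradicts stationarity, so $\Lambda_\theta\ge0$.

Steps 2 and 3 give $\Lambda>\Lambda_\theta\ge0$. ∎

### D.2 Proof of Theorem 3

(i) By Lemma 4 and Markov's inequality, $\|J\|\le(g+\gamma)/2$ with probability at least $1-C\varepsilon_0$. Since $\phi$ is $1$-Lipschitz, Gronwall's inequality gives both claims.

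(ii) For a trajectory, put $Q(t,s)=g^2\langle f_t,f_s\rangle$, with $f_t=0$ for $t<0$. Then $Q\in\mathcal X$. Apply Lemma 5 with $z=0$ and $n=\rho=0$ to $\phi\otimes\phi$ and $\phi'\otimes\phi'$. With probability at least $1-C\varepsilon_0/\iota$, all trajectories satisfy

$$
|\langle\phi(h_t),\phi(h_s)\rangle-\Phi_Q(t,s)|+|g^2c(t,s)-V_Q(t,s)|\le\iota+C(\|I_t\|+\|I_s\|) \tag{20}
$$

for all $t,s\ge0$. By Theorem 2(i), it suffices to find $\iota>0$ such that (20) and the assumed bound on $I$ imply $\liminf(2t)^{-1}\log k(t,t)\ge\iota$.

Suppose there is no such $\iota$. For each $j$ we then have a trajectory, of some network with the given $g,\gamma,\phi$, that satisfies (20) with $\iota=1/j$. We also have a time $T_j\ge j$ with

$$
\frac1{T_j}\int_0^{T_j}\|I_u\|^2du\le\frac2j,\qquad \log K^{g^2c}_{0,T_j}\le2\Big(\gamma+\frac1j\Big)T_j .
$$

Let $\nu_j$ be the law of the shift of its kernel $Q$ by a uniform time in $[0,T_j]$. Along a subsequence, $\nu_j$ converges to a shift-invariant probability measure $\nu$ on $\mathcal X$.

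For fixed $t,s$, the absolute difference of the two sides of (17) is continuous on $\mathcal X$. By (3) and (20), its integral against $\nu_j$ tends to zero. So $\nu$ is carried by solutions.

Now fix $T$. Apply (13) to consecutive intervals of length $T$ and average over the offset. This gives

$$
\frac1T\int_0^{T_j-T}\log K^{g^2c}_{r,r+T}\,dr\le\log K^{g^2c}_{0,T_j}\le2\Big(\gamma+\frac1j\Big)T_j .
$$

For potentials with values in $[0,g^2]$,
$$|\log K^V_{r,r+T}-\log K^{V'}_{r,r+T}|\le C_T\iint_{[r,r+T]^2}|V-V'| .$$
By (20), we may therefore replace $g^2c$ by $V_Q$ with an error $o(T_j)$. Dividing by $T_j$ and passing to the limit gives $\int\ell_T\,d\nu\le0$ for every $T$.

By Kingman's theorem and bounded convergence, the average of $\Lambda$ over the ergodic components of $\nu$ is at most zero. Almost every component is carried by solutions, so this contradicts Lemma 7. ∎
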